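# ON PAIRING LEAVES TO SEPARATE TWO TREES

Claude

*Autonomous unpublished manuscript*

Steel and Székely showed that the pattern distribution of a large phylogenetic tree is at nearly maximal variational distance from that of almost every other tree. We give a short proof of their theorem, in its most general form, by using one elementary fact twice: any even number of leaves can be paired along edge-disjoint paths.

## 1. Introduction

This paper concerns the random states that a Markov process on a tree produces at the leaves. By a theorem of Steel and Székely [7], one observation of these states typically suffices to tell two large trees apart. Our aim is to prove that theorem as simply as we can.

We begin with terminology; see [6] for background. Let $X$ be a set of $n$ labels. A *binary $X$-tree* is a tree whose leaves are labeled bijectively by $X$ and whose other vertices have degree 3, taken up to label-preserving isomorphism. It has $2n-3$ edges. We write $path_{\mathcal T}(u,v)$ for the set of edges between vertices $u$ and $v$ of $\mathcal T$, and $d_{\mathcal T}(u,v)$ for their number.

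For a permutation $\pi$ of $X$, let $\pi(\mathcal T)$ be the tree in which each label $x$ is replaced by $\pi(x)$. A random binary $X$-tree $\mathcal T$ has a *permutation-invariant* distribution if $\pi(\mathcal T)$ is distributed as $\mathcal T$ for every $\pi$. The uniform distribution is an example.

In the *Cavender–Farris–Neyman* (CFN) *model*, a *transition mechanism* $\mathcal P$ gives each edge $e$ a number $p_e\in(0,1/2)$. One vertex receives a uniformly random state in $\{0,1\}$, and the state flips across each edge $e$ independently with probability $p_e$. The resulting map $\chi$ from leaves to states is a *pattern*.

Let $E(a,b)$ be the event that leaves $a$ and $b$ have the same state. It occurs exactly when the number $N$ of flips between them is even. Since $\mathbb E[(-1)^N]$ factors over the edges of the path,

$$
\mathbb P[E(a,b)]=\frac12\Big(1+\prod_{e\in path_{\mathcal T}(a,b)}(1-2p_e)\Big). \tag{1.1}
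$$

Moreover, events $E(a_i,b_i)$ whose paths are pairwise edge-disjoint are independent, because they depend on disjoint sets of flips. Our proof uses only these two properties of the model.

Later work has developed the theorem of [7] in other directions. Mossel and Roch [3, Theorem 2] obtained a version for general time-reversible models, with edge lengths bounded above and below in both trees, as a consequence of their algorithm for reconstructing mixtures. Roch and Sly [5] related variational distance to a combinatorial distance between trees with discretized edge lengths. Neither result is used here.

All limits are taken as $n\to\infty$, and all estimates are uniform over the trees and mechanisms allowed by the hypotheses. We assume throughout that $n\ge25$.

## 2. Results

Let $\mathbb P_1$ and $\mathbb P_2$ be the pattern distributions of $(\mathcal T_1,\mathcal P_1)$ and $(\mathcal T_2,\mathcal P_2)$. Their *variational distance* is

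$$
\operatorname{vardist}(\mathbb P_1,\mathbb P_2)=\sum_\chi\big|\mathbb P_1[\chi]-\mathbb P_2[\chi]\big|\le 2 .
$$

Splitting the sum over a set $A$ of patterns and its complement gives

$$
\operatorname{vardist}(\mathbb P_1,\mathbb P_2)\ge 2\big(\mathbb P_1[A]-\mathbb P_2[A]\big). \tag{2.1}
$$

We prove both theorems of [7], under their original numbers. Theorem 3.1 says that, in the CFN model, the distance is $2-o(1)$ for every $\mathcal T_1$ and almost every $\mathcal T_2$. Theorem 4.1 allows any permutation-invariant distribution of $\mathcal T_2$, a wider class of processes, and edge lengths that shrink with $n$.

The statistical test is that of [7]. One finds many leaf pairs whose paths are short in $\mathcal T_1$, long in $\mathcal T_2$ and edge-disjoint in both trees, and counts the pairs whose states agree. The difficulty is to find the pairs. In [7] this takes a four-case induction on $\mathcal T_1$, a tree-chopping lemma for $\mathcal T_2$, an estimate of a binomial sum, and a conditional application of the Azuma–Hoeffding inequality.

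We replace these steps by two applications of the pairing fact (Lemma 3.2). In $\mathcal T_1$ it gives $\lfloor n/2\rfloor$ edge-disjoint paths, and many of them are short because there are only $2n-3$ edges. In $\mathcal T_2$ it shows that a group of $m$ pairs has edge-disjoint paths with probability at least $1/(2m)!$ once its labels are shuffled among themselves, *wherever in the tree those labels lie*. It then suffices to try many groups. Neither tree has to be decomposed, and the only concentration inequality needed is Chebyshev's.

The pairing fact is folklore. Versions appear in [4, Question 2] and [2, Lemma 1], and the exchange argument that proves it is familiar from the Chinese postman problem [1]. Our contribution is its use in this problem, in particular the shuffling argument of Lemma 3.4.

## 3. Almost all CFN trees are far from a given one

**THEOREM 3.1** (Steel and Székely [7]). *Given $f>0$ and $g<1/2$, there is a function $\varepsilon(n)=\varepsilon_{f,g}(n)=o(1)$ with the following property. For every binary $X$-tree $\mathcal T_1$, all but an $o(1)$ fraction of the binary $X$-trees $\mathcal T_2$ satisfy*

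$$
\operatorname{vardist}(\mathbb P_1,\mathbb P_2)\ge2-\varepsilon(n) \tag{3.1}
$$

*simultaneously for all CFN mechanisms $\mathcal P_1$ on $\mathcal T_1$ with $p_e\le g$ and $\mathcal P_2$ on $\mathcal T_2$ with $p_e\ge f$.*

We prepare the proof with four lemmas.

**LEMMA 3.2** (Pairing lemma). *Any $2k$ leaves of a tree can be split into $k$ pairs whose paths are pairwise edge-disjoint.*

PROOF. Choose a pairing of least total distance. Suppose that the paths of two pairs $\{a,b\}$ and $\{a',b'\}$ share an edge $uv$, named so that $a,a'$ lie on the side of $u$ and $b,b'$ on the side of $v$. Then

$$
d(a,a')+d(b,b')\le d(a,u)+d(u,a')+d(b,v)+d(v,b')=d(a,b)+d(a',b')-2,
$$

which contradicts minimality. □

**LEMMA 3.3.** *Every binary $X$-tree has at least $n/5$ disjoint pairs of leaves whose paths are pairwise edge-disjoint and have at most 7 edges each.*

PROOF. Lemma 3.2 gives $\lfloor n/2\rfloor$ pairs with edge-disjoint paths. At most $(2n-3)/8$ of these paths have 8 or more edges, and $\frac{n-1}2-\frac{2n-3}8=\frac n4-\frac18\ge\frac n5$. □

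From now on, let $m=m(n)$ be the largest integer with $m^2(2m)!\le\sqrt n$, and put

$$
h=\tfrac14\log_2 n,\qquad \eta(n)=\frac{n^{3/4}}{n-1}+e^{-m}.
$$

Then $m\ge1$, both $m$ and $h$ tend to infinity, and $\eta(n)=o(1)$.

**LEMMA 3.4.** *Fix at least $\sqrt n$ disjoint pairs from $X$, and let $\mathcal T$ be a random binary $X$-tree with a permutation-invariant distribution. With probability at least $1-\eta(n)$, some $m$ of the pairs have paths in $\mathcal T$ that are pairwise edge-disjoint and have more than $h$ edges each.*

PROOF. Put $r=m\cdot(2m)!$. Since $mr\le\sqrt n$, we can select $r$ disjoint groups of $m$ pairs each. We show that, with high probability, all the selected paths are long and some group has edge-disjoint paths.

*Length.* In a binary tree, at most $2^{i-1}$ vertices lie at distance $i\ge1$ from a leaf $a$. Hence $\sum_{b\in X\setminus\{a\}}\mathbb P[d_{\mathcal T}(a,b)\le h]\le2^h=n^{1/4}$. The terms of this sum are equal by invariance, so

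$$
\mathbb P[d_{\mathcal T}(a,b)\le h]\le\frac{n^{1/4}}{n-1}\qquad(a\ne b). \tag{3.2}
$$

The probability that some selected pair is at distance at most $h$ is therefore at most $n^{3/4}/(n-1)$.

*Disjointness.* Call a group *good* in a tree if its $m$ paths there are pairwise edge-disjoint. Let $B_j$ be the set of $2m$ labels in group $j$. Let $\pi$ permute each $B_j$ uniformly at random, independently of the other groups and of $\mathcal T$, and fix all remaining labels.

Consider any fixed binary $X$-tree $\mathcal F$. The labels of $B_j$ occupy the same $2m$ leaves in $\pi(\mathcal F)$ as in $\mathcal F$, and whether group $j$ is good in $\pi(\mathcal F)$ depends only on the restriction of $\pi$ to $B_j$. By Lemma 3.2, applied to those leaves, at least one of the $(2m)!$ restrictions makes it good. The restrictions are independent, so

$$
\mathbb P[\text{no group is good in }\pi(\mathcal F)]\le\Big(1-\frac1{(2m)!}\Big)^{r}\le e^{-m}.
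$$

Averaging over $\mathcal F$ gives the same bound for $\pi(\mathcal T)$, which is distributed as $\mathcal T$.

Thus, with probability at least $1-\eta(n)$, some group is good in $\mathcal T$ and all its paths have more than $h$ edges. □

**REMARK 3.5.** For the uniform distribution on trees of a given shape, Lemma 3.4 yields the statement of [7, Lemma 3.7]. The proof given there needs a correction. Its estimate (3.8) asserts that a randomly labeled block of $\ell=\Theta(\log^2n)$ leaves contains one of $n/4$ prescribed pairs with probability tending to 1. However, the expected number of such pairs in the block is $\frac n4\cdot\frac{\ell(\ell-1)}{n(n-1)}=o(1)$. Our argument shows that the lemma and both theorems of [7] are nevertheless correct as stated.

The last lemma is a standard second moment bound.

**LEMMA 3.6.** *Suppose that events $E_1,\dots,E_m$ are independent under each of $\mathbb P_1$ and $\mathbb P_2$, and that $\mathbb P_1[E_i]-\mathbb P_2[E_i]\ge\delta>0$ for all $i$. Then*

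$$
\operatorname{vardist}(\mathbb P_1,\mathbb P_2)\ge2-\frac4{m\delta^2}.
$$

PROOF. Let $Z$ count the events that occur. Its variance is at most $m/4$ under either distribution, and $\mathbb E_1[Z]-\mathbb E_2[Z]\ge m\delta$. Let $A$ be the event that $Z$ exceeds the midpoint of these two means. By Chebyshev's inequality, both $1-\mathbb P_1[A]$ and $\mathbb P_2[A]$ are at most $(m/4)/(m\delta/2)^2=1/(m\delta^2)$. Now apply (2.1). □

PROOF OF THEOREM 3.1. We may assume $f<1/2$ and $g>0$, since otherwise the claim is vacuous. Apply Lemma 3.3 to $\mathcal T_1$, and then Lemma 3.4 to the resulting pairs, of which there are at least $n/5\ge\sqrt n$. For all but a fraction $\eta(n)$ of the trees $\mathcal T_2$, we obtain the following.

> $(*)$ There are $m$ leaf pairs $\{a_i,b_i\}$ whose paths are pairwise edge-disjoint both in $\mathcal T_1$ and in $\mathcal T_2$, with $d_{\mathcal T_1}(a_i,b_i)\le7$ and $d_{\mathcal T_2}(a_i,b_i)>h$.

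This property does not involve the mechanisms. Fix a tree $\mathcal T_2$ that has it, and any admissible $\mathcal P_1,\mathcal P_2$. The events $E_i=E(a_i,b_i)$ are independent in both models, and (1.1) gives

$$
\mathbb P_1[E_i]-\mathbb P_2[E_i]\ge\tfrac12\big((1-2g)^7-(1-2f)^h\big).
$$

For $n\ge n_0(f,g)$, the right side is at least $\delta=\frac14(1-2g)^7$. Lemma 3.6 then gives (3.1) with $\varepsilon(n)=4/(m\delta^2)=o(1)$. For smaller $n$, take $\varepsilon(n)=2$. □

**REMARK 3.7.** The theorem asserts no rate, and the one just obtained is slow, since $m$ has order $\log n/\log\log n$. For the CFN model, a polynomial rate follows by borrowing from [3] the idea of using mutually distant leaves in place of disjoint paths.

Take $k=\lfloor n^{1/4}\rfloor$ of the pairs that Lemma 3.3 gives for $\mathcal T_1$. By (3.2), their $2k$ leaves are pairwise more than $h$ apart in all but an $O(n^{-1/4})$ fraction of the trees $\mathcal T_2$. Let $Y_i$ be $1$ if the states of the $i$th pair agree and $-1$ otherwise, and let $Y$ be the average of the $Y_i$. Under $\mathbb P_1$, the mean of $Y$ is at least $(1-2g)^7$ and its variance is at most $1/k$.

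For $i\ne j$, $\mathbb E_2[Y_iY_j]$ is the product of $1-2p_e$ over the symmetric difference of the two paths in $\mathcal T_2$. The odd-degree vertices of that edge set are the four leaves, so it contains a path joining two of them. Hence $\mathbb E_2[Y^2]\le1/k+(1-2f)^h$. Chebyshev's inequality and (2.1), applied to the event $Y>\frac12(1-2g)^7$, give $\varepsilon(n)=O(n^{-1/4}+(1-2f)^h)$.

## 4. The same pairs separate more general models

The general theorem of [7] relaxes three hypotheses. We describe each relaxation and then deduce the result from $(*)$.

*Other distributions on trees.* The tree $\mathcal T_2$ may be drawn from any permutation-invariant distribution, such as the unrooted Yule–Harding distribution. Lemma 3.4 already covers this case.

*Other processes.* Let patterns take values in any finite set of states, and fix a strictly decreasing function $H:[0,\infty)\to[0,1]$ that does not depend on $n$. Following [7], a pattern distribution on $\mathcal T$ is a *conservative, separable process* if it has these two properties:

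(C) There are edge lengths $t(e)>0$ such that $\mathbb P[E(a,b)]=H\big(\sum_{e\in path_{\mathcal T}(a,b)}t(e)\big)$ for all distinct leaves $a,b$.

(S) Events $E(a_i,b_i)$ whose paths are pairwise edge-disjoint are independent.

The CFN model is the case $t(e)=-\frac12\log(1-2p_e)$ and $H(x)=\frac12(1+e^{-2x})$. Further examples are given in [7]. There $H$ is also required to satisfy $H(0)=1$ and to have a positive limit at infinity; we need neither condition.

*Short edges.* In [7], the edge lengths of $\mathcal T_2$ are bounded below by a number $t_-(n)$ with $\tilde h(n)t_-(n)\to\infty$, where $\tilde h$ is any distance threshold for which [7, Lemma 3.7] holds. That lemma requires, in particular, that every binary tree on $n$ leaves have two leaves at distance at least $\tilde h(n)$ once $n$ is large. Balanced trees therefore force $\tilde h(n)\le2\lceil\log_2n\rceil$, and so the hypothesis of [7] implies $t_-(n)\log_2n\to\infty$. Below we only need this product to reach a fixed constant. The following statement thus contains [7, Theorem 4.1].

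**THEOREM 4.1.** *Fix $H$ and $0<t_+<\infty$, and put $\delta=H(7t_+)-H(8t_+)>0$. Let $\mathcal T_1$ be a binary $X$-tree, and let $\mu$ be a permutation-invariant probability measure on binary $X$-trees. Then every $\mathcal T_2$ in a set of $\mu$-measure at least $1-\eta(n)=1-o(1)$ satisfies*

$$
\operatorname{vardist}(\mathbb P_1,\mathbb P_2)\ge2-\frac4{m(n)\delta^2}=2-o(1) \tag{4.1}
$$

*simultaneously for all conservative, separable processes $\mathbb P_1$ on $\mathcal T_1$ and $\mathbb P_2$ on $\mathcal T_2$ with the function $H$, provided that $t(e)\le t_+$ on $\mathcal T_1$ and $t(e)\ge32t_+/\log_2n$ on $\mathcal T_2$.*

PROOF. By Lemmas 3.3 and 3.4, property $(*)$ holds on a set of trees $\mathcal T_2$ of measure at least $1-\eta(n)$. Fix such a tree. By (S), the events $E_i=E(a_i,b_i)$ are independent under both processes. The path of each pair has total length at most $7t_+$ in $\mathcal T_1$, and at least $h\cdot32t_+/\log_2n=8t_+$ in $\mathcal T_2$. By (C),

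$$
\mathbb P_1[E_i]-\mathbb P_2[E_i]\ge H(7t_+)-H(8t_+)=\delta .
$$

Lemma 3.6 now gives (4.1). □
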